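\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[top=1.15in, bottom=1.15in, left=1.17in, right=1.17in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem*{theorem*}{Theorem}

\newcommand{\val}{\mathfrak{v}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ser}{\mathcal P}
\newcommand{\G}{\mathcal G}
\newcommand{\Sb}{\overline{S}}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
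\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}

\title{The Perimeter of a Newton--Okounkov Body\\ and Finite Khovanskii Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.25cm}

\begin{abstract}
Let $L$ be an ample line bundle on a normal complex projective variety $X$ of dimension $n$, and let $\val$ be any full-rank valuation on its section ring. We prove that the value semigroup of $\val$ is finitely generated and saturated if and only if the Newton--Okounkov body is a rational polytope whose lattice perimeter equals $-K_X\cdot L^{n-1}$. For every other rational Newton--Okounkov polytope the perimeter is larger. The reason is that a value semigroup which fills a rational polyhedral cone in codimension one fills it completely. No finite generation is assumed. As applications we obtain numerical criteria for prime initial ideals, for normal toric degenerations of flag varieties, and for finite generation of section rings and Cox rings.
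\end{abstract}

\section{Introduction}

By a theorem of Anderson \cite{An13}, a full-rank valuation on the section ring of a polarized variety gives a toric degeneration as soon as its value semigroup is finitely generated. If the semigroup is also saturated, then the limit is the normal toric variety of the Newton--Okounkov body, and the lattice points of the body index a basis of sections. Most applications use this situation, for example \cite{FFL17,RW19,St19}. The difficulty is to recognize it.

Kaveh--Manon \cite{KM19} and Bossinger \cite{Bo21} decide whether a \emph{given} finite set of algebra generators is a Khovanskii basis, that is, whether its values generate the semigroup. This happens exactly when an associated initial ideal is prime. The test does not say whether some larger finite set works. The Newton--Okounkov body, in contrast, can often be computed from inequalities and volumes without knowing any generators. It has to be a rational polytope if the semigroup is finitely generated, but the converse already fails for curves.

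We show that one further number, read off from the body, settles the question in the normal case. Let $\Delta\subset\R^n$ be a rational polytope of dimension $n$. Its \emph{lattice perimeter} $\Per(\Delta)$ is the sum of the normalized lattice volumes of its facets. The following is Theorem~\ref{thm:perimeter} below.

\begin{theorem*}
Let $X$ be a normal complex projective variety of dimension $n$, let $L$ be an ample line bundle, and let $\val$ be a full-rank valuation with value semigroup $S$ and Newton--Okounkov body $\Delta$. If $\Delta$ is a rational polytope, then $\Per(\Delta)\ge -K_X\cdot L^{n-1}$. Moreover,
\[
S\text{ is finitely generated and saturated}
\quad\Longleftrightarrow\quad
\begin{array}{c}\Delta\text{ is a rational polytope and}\\ \Per(\Delta)=-K_X\cdot L^{n-1}.\end{array}
\]
\end{theorem*}

The order on the value group is arbitrary, and there is no hypothesis on $K_X$ or on the singularities of $X$ beyond normality.

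Call a lattice point of the cone over $\Delta$ a \emph{hole} if it is not in $S$. The perimeter only measures the holes along the facets. Finite generation, on the other hand, is decided at the vertices: each vertex must be attained by a section. Our main result, Theorem~\ref{thm:main}, passes from the facets to the vertices.

\begin{theorem*}
Let $A$ be the section ring of a big $\Q$-divisor on a normal complex projective variety of dimension $n$. Assume that the Newton--Okounkov body of a full-rank valuation on $A$ is a rational polytope. If the number of holes of degree $m$ is $o(m^{n-1})$, then there are no holes.
\end{theorem*}

For a real-valued valuation even less is needed. It suffices that the values on each facet generate the lattice of that facet, and that some value lies at lattice distance one from it.

The closest earlier result is a theorem of Koll\'ar \cite[14.2]{Ko95}, see also \cite[Corollary~22]{Ko11}. It implies that, in characteristic zero, the special fiber of a normal one-parameter family is normal if it is normal in codimension one and its normalization has rational singularities. If $S$ is already known to be finitely generated, this gives the normality of the toric limit. It does not give finite generation, since without finite generation there is no Noetherian family to apply it to. Merz \cite{Me18} studies normal limits by comparing the whole Hilbert polynomial with the Ehrhart polynomial. Steinert \cite{St19} derives properties of Newton--Okounkov polytopes of flag varieties from the assumption that $S$ is finitely generated and saturated. Finite generation itself is understood for certain flags on toric surfaces \cite{AHKSW}, and, through the minimal model program, for log canonical places of special complements on log Fano pairs \cite{LXZ22}.

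The proof has two parts. We expand sections in generalized power series and attach a coordinate chart to each facet. First we show that every lattice point of the cone is the value of a series that is regular in all charts. A single obstruction to this would, after reduction modulo $p$ and application of Frobenius, produce a set of holes of positive density. This use of Frobenius is inspired by the theory of $F$-rational rings \cite{Sm97} and by \cite{BdJ14}, but the argument here is elementary. Then we show that the sections are exactly the series that are regular in all charts. For lexicographic orders this requires an induction on the rank.

\paragraph{Prime initial ideals, flag varieties and Grassmannians.}
A list of inequalities for the values, with the correct volume and perimeter, always yields a finite Khovanskii basis and a prime initial ideal (Corollary~\ref{cor:prime}). For flag varieties the criterion becomes an explicit identity (Corollary~\ref{cor:flag}). For instance, consider a valuation on the Pl\"ucker algebra of $\Gr_k(\C^r)$ whose body is a rational polytope. It gives a normal toric degeneration exactly when the perimeter is $r$ times the normalized volume.

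\paragraph{Section rings and Cox rings.}
The ring $A$ in the main theorem is not assumed to be finitely generated. We therefore obtain a base point free theorem for nef and big line bundles (Corollary~\ref{cor:bpf}) and a criterion for Mori dream spaces (Corollary~\ref{cor:cox}).

\medskip
In \S\ref{sec:notation} we fix notation. In \S\ref{sec:series} we introduce the series and prove the gluing statement, and in \S\ref{sec:main} we prove the main theorem. The perimeter criterion is derived in \S\ref{sec:perimeter}. There we also show that the hypotheses are sharp, and that the body cannot decide finite generation once normality of the limit is dropped. The applications are in \S\ref{sec:flag} and \S\ref{sec:cox}.

\section{Notation}\label{sec:notation}

Let $X$ be a normal projective variety of dimension $n\ge1$ over $\C$, with function field $K$. Fix a total order $\prec$ on the group $\Gamma=\Z^n$ and a surjective valuation $\nu:K^*\to(\Gamma,\prec)$ that is trivial on $\C$. By Abhyankar's inequality its residue field is $\C$. We call $\nu$ \emph{real} if $\prec$ is archimedean, that is, if $\Gamma$ is an ordered subgroup of $\R$.

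Let $D$ be a big $\Q$-divisor on $X$. Its section ring is
\[
A=\bigoplus_{m\ge0}A_m,\qquad A_m=\{f\in K^*\mid \Div(f)+mD\ge0\}\cup\{0\}.
\]
Put $\Lambda=\Z\times\Gamma$ and call the first coordinate the \emph{degree}. Elements of $\Lambda$ of equal degree are compared by their second coordinates, and $\Gamma$ is identified with $\{0\}\times\Gamma$. For a subset $Z\subset\Lambda$ we write $Z_m$ for its part of degree $m$. For $0\ne f\in A_m$ put $\val(f)=(m,\nu(f))$. A fully homogeneous full-rank valuation on $A$ in the sense of \cite{Bo21} has this form, in suitable coordinates on the lattice generated by its values. Since the residue field is $\C$, the number of values on a subspace of $A_m$ equals its dimension.

The \emph{value semigroup} $S$ is the set of values of the nonzero homogeneous elements of $A$. It generates $\Lambda$ because $D$ is big. Let $C\subset\Lambda_\R$ be the closed convex cone spanned by $S$. The \emph{Newton--Okounkov body} $\Delta\subset\R^n$ is the slice of $C$ in degree one \cite{LM09,KK12}. We put
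\[
\Sb=C\cap\Lambda,\qquad \eta(m)=\#\Sb_m-\#S_m=\#(m\Delta\cap\Z^n)-\dim A_m .
\]
So $\eta(m)$ is the number of holes of degree $m$. By Gordan's lemma, $S$ is finitely generated and saturated if and only if $\Delta$ is a rational polytope and $S=\Sb$.

We use the following basic fact \cite{KK12,LM09}. If a subsemigroup $S'\subset S$ generates $\Lambda$ and has a bounded body $\Delta'$, then
\begin{equation}\label{eq:volume}
\#S'_m=\vol(\Delta')\,m^n+o(m^n).
\end{equation}
The same holds for any graded semigroup with these two properties. In particular $\eta(m)=o(m^n)$ if $\Delta$ is bounded.

Suppose that $\Delta$ is a rational polytope. For a facet $F$ of $C$ let $h_F:\Lambda\to\Z$ be the surjective linear form that vanishes on $F$ and is nonnegative on $C$.

\begin{definition}
A facet $F$ of $C$ is \emph{regular} if $S\cap F$ generates the group $\ker h_F$ and $S$ contains an element $s$ with $h_F(s)=1$.
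\end{definition}

Finally, $\Vol(\Delta)=n!\vol(\Delta)$. For a facet $E$ of $\Delta$, let $\Vol(E)$ be $(n-1)!$ times its volume with respect to the lattice of integral vectors parallel to $E$. A point has volume one. We put $\Per(\Delta)=\sum_E\Vol(E)$.

\section{Series, charts and gluing}\label{sec:series}

\subsection{Series}

We work with grid-based series, see \cite{vdH06}. A \emph{grid} is a submonoid $M\subset\Gamma$ generated by finitely many elements $\succ0$. By Dickson's lemma a grid is well ordered, and each of its elements is a sum of the generators in only finitely many ways.

A \emph{series of degree $m$} over a commutative ring $R$ is a formal sum
\[
g=\sum_{z\in z_0+M}c_zt^z,\qquad c_z\in R,
\]
where $z_0\in\Lambda_m$ and $M$ is a grid. These series form a module $\Ser_m(R)$, and $\Ser(R)=\bigoplus_{m\in\Z}\Ser_m(R)$ is a graded ring. The \emph{value} $\val(g)$ of a nonzero series is its smallest exponent. If the leading coefficient of $g$ is a unit, then $g$ is invertible, by the geometric series. A series over $\C$ is \emph{finitely defined} if its coefficients lie in a finitely generated subring of $\C$.

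\begin{lemma}\label{lem:embedding}
There is an embedding of $\C$-algebras $K\to\Ser_0(\C)$ that preserves values and whose image consists of finitely defined series.
\end{lemma}

\begin{proof}
The finitely defined series of degree zero form a valued field $\mathbb K$, which contains $\C(t^\Gamma)$. This field is henselian. To see this, it suffices to find a root of positive value (or the root zero) of each polynomial $a_0+T+a_2T^2+\dots+a_rT^r$ over the valuation ring with $a_0$ in the maximal ideal. Formal inversion gives the root $\sum_{k\ge1}p_k(a_2,\dots,a_r)a_0^k$, where the $p_k$ are polynomials over $\Z$. All exponents in this sum lie in one grid, and each of them occurs for only finitely many $k$. So the sum belongs to $\mathbb K$.

Choose $y_1,\dots,y_n\in K$ whose values form a basis of $\Gamma$. Then $y_i\mapsto t^{\nu(y_i)}$ is an embedding of valued fields $\C(y)\to\mathbb K$. The extension $K/\C(y)$ is finite and changes neither the value group nor the residue field. A henselian field of residue characteristic zero has no proper finite extension of this kind \cite[\S4.1]{EP05}. Hence $K$ lies in the henselization of $\C(y)$, and the henselization embeds into $\mathbb K$ by its universal property \cite[\S5.2]{EP05}.
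\end{proof}

From now on we regard $A$ as a graded subring of $\Ser(\C)$, by sending $f\in A_m$ to $t^{(m,0)}f$. The two meanings of $\val$ then agree.

An operator $U$ on $\Ser(R)$ is \emph{unipotent} if it acts termwise and there is one grid $M$ such that
\[
U(t^z)=t^z+\sum_{\delta\in M\setminus\{0\}}c_{z,\delta}\,t^{z+\delta}\qquad\text{for all }z\in\Lambda .
\]
Unipotent operators preserve leading terms. They form a group, the inverse of $U$ being $\sum_{k\ge0}(1-U)^k$. All these constructions commute with a change of the coefficient ring.

Let $e_0,\dots,e_n$ be a basis of $\Lambda$, and let $f_i$ be a series with leading term $t^{e_i}$. The substitution $t^{e_i}\mapsto f_i$ is a unipotent ring automorphism of $\Ser(R)$. If $R=\C$ and the $f_i$ are finitely defined, we call this automorphism a \emph{chart}.

\subsection{Gluing}

In this subsection $C$ is the cone over any rational polytope of dimension $n$, and $\Sb=C\cap\Lambda$. Suppose that a chart $\alpha_F$ is given for each facet $F$ of $C$. The \emph{polar part} $\pi_F(g)$ of a series $g$ is the sum of those terms $c_zt^z$ of $\alpha_F^{-1}(g)$ for which $h_F(z)<0$. The kernel of $\pi_F$ is a graded subring of $\Ser(\C)$. So is
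\[
B=\bigcap_F\ker\pi_F .
\]
Since charts preserve leading terms, all values of $B$ lie in $\Sb$.

\begin{proposition}\label{prop:gluing}
Assume that the values of the finitely defined homogeneous elements of $B$ include a semigroup $S$ which generates $\Lambda$ and whose closed cone is $C$. Then the value semigroup of $B$ is $\Sb$.
\end{proposition}

\begin{proof}
Let $R\subset\C$ be a finitely generated ring over which all $\alpha_F$ are defined. For a homomorphism from $R$ to a field $k$, we define polar parts and the ring $B(k)\subset\Ser(k)$ in the same way as above. We say that a series $g$ over $k$ is \emph{obstructed at} $y\in\Lambda_{\deg g}$ if
\begin{itemize}
\item[(a)] no polar part of $g$ has an exponent $\prec y$, and
\item[(b)] there are facets $F,F'$ with $h_F(y)<0$ and $h_{F'}(y)<0$ such that the coefficients $c_F$ and $c_{F'}$ of $t^y$ in $\pi_F(g)$ and $\pi_{F'}(g)$ are different.
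\end{itemize}
Let $O(k)\subset\Lambda$ be the set of points at which some series over $k$ is obstructed.

\smallskip
\emph{Step 1: counting obstructions.} For each $z\in\Lambda\setminus C$ fix a facet $F(z)$ with $h_{F(z)}(z)<0$. Define an operator $T$ as follows. For $z\in C$, the coefficient of $t^z$ in $Tg$ is the one in $g$. For $z\notin C$, it is the one in $\alpha_{F(z)}^{-1}(g)$. Then $T$ is unipotent and defined over $R$. For $z\in\Sb$ put
\[
\theta_z=T^{-1}(t^z),
\]
a series with leading term $t^z$. Let $\Theta_m$ be the $k$-span of the $\theta_z$ with $z\in\Sb_m$. It consists of all $g\in\Ser_m(k)$ for which $Tg$ has no exponent outside $C$. In particular $B(k)_m\subset\Theta_m$.

For $g\in\Theta_m\setminus B(k)$ let $o(g)$ be the smallest exponent that occurs in any polar part of $g$. Such a series is obstructed at $y=o(g)$, because $c_{F(y)}=0$ while some $c_F$ is not zero.

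Conversely, let $g\in\Ser_m(k)$ be obstructed at $y$, and let $g^-$ be the part of $Tg$ with exponents outside $C$. By (a), all exponents of $g^-$ are $\succeq y$, and its coefficient at $y$ is $c_{F(y)}$. The same then holds for $\alpha_F^{-1}T^{-1}(g^-)$, for every $F$. The series $g'=g-T^{-1}(g^-)$ lies in $\Theta_m$ and satisfies (a). For each $F$ with $h_F(y)<0$, the coefficient of $t^y$ in $\pi_F(g')$ is $c_F-c_{F(y)}$. By (b) one of these is nonzero, so $o(g')=y$.

Series with distinct invariants $o$ are linearly independent modulo $B(k)$. Therefore
\begin{equation}\label{eq:count}
\#O(k)_m\le\#\Sb_m-\dim B(k)_m .
\end{equation}

\smallskip
\emph{Step 2: reduction modulo $p$.} It suffices to prove that every $\theta_z$ lies in $B=B(\C)$. Suppose not. Then some $g=\theta_z$, of degree $m_0\ge0$, is obstructed at a point $y$. Fix $F$ and $F'$ as in (b), and choose $\kappa\ge1$ such that $h_F,h_{F'}\le\kappa\deg$ on $C$.

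Let $S^0$ be the monoid generated by $n+1$ linearly independent elements of $S$. There is a constant $\varepsilon>0$ such that
\begin{equation}\label{eq:lower}
\#\{s\in S^0\mid\deg s<q/\kappa\}\ge\varepsilon q^{n+1}\qquad\text{for }q\gg0 .
\end{equation}
Next choose a finitely generated monoid $S^1$ with $S^0\subset S^1\subset S\cup\{0\}$ that generates $\Lambda$. If its cone is close enough to $C$, then \eqref{eq:volume} gives
\begin{equation}\label{eq:upper}
\sum_{m\le(m_0+1)q}\bigl(\#\Sb_m-\#S^1_m\bigr)<\varepsilon q^{n+1}\qquad\text{for }q\gg0 .
\end{equation}

Take finitely many finitely defined elements of $B$, with leading coefficient $1$, whose values generate $S^1$. Enlarge $R$ so that it contains their coefficients and $(c_F-c_{F'})^{-1}$. Let $k$ be the residue field of a maximal ideal of $R$. It is a finite field, of characteristic $p$ say. Every $s\in S^1$ is the value of an element $a_s\in B(k)$ with leading coefficient $1$. The reduction of $g$, again denoted by $g$, is still obstructed at $y$.

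\smallskip
\emph{Step 3: Frobenius.} Let $q$ be a power of $p$, and let $s\in S^0$ satisfy $\deg s<q/\kappa$. We claim that $a_sg^q$ is obstructed at $s+qy$.

For any facet $G$ write $\alpha_G^{-1}(g)=r_G+\pi_G(g)$. Then
\[
\alpha_G^{-1}(a_sg^q)=\alpha_G^{-1}(a_s)\,r_G^{\,q}+\alpha_G^{-1}(a_s)\,\pi_G(g)^q .
\]
The first summand has no exponent with $h_G<0$. All exponents of the second are $\succeq s+qy$. This proves (a). Moreover $h_F(s+qy)\le\kappa\deg s-q<0$, and likewise for $F'$. The coefficients of $t^{s+qy}$ in these two polar parts are $c_F^q\ne c_{F'}^q$. This proves (b), and hence the claim.

By \eqref{eq:lower}, for large $q$ the set $O(k)$ has at least $\varepsilon q^{n+1}$ elements of degree at most $(m_0+1)q$. Since $\dim B(k)_m\ge\#S^1_m$, this contradicts \eqref{eq:count} and \eqref{eq:upper}.
\end{proof}

We will use the conclusion through \emph{subduction}. Suppose that the values of $b_1,\dots,b_N\in B$ generate $\Sb$, and let $0\ne b\in B_m$. Subtracting a scalar multiple of a monomial in the $b_i$ cancels the leading term of $b$. As $\Sb_m$ is finite, this process terminates. So $b$ is a linear combination of monomials in the $b_i$ whose values are $\succeq\val(b)$. In particular, $B$ is finitely generated.

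\section{Value semigroups without holes}\label{sec:main}

We return to the ring $A$ and the semigroup $S$ of \S\ref{sec:notation}.

\begin{theorem}\label{thm:main}
Let $A$ be the section ring of a big $\Q$-divisor on a normal projective variety of dimension $n$. Assume that $\Delta$ is a rational polytope and that one of the following holds:
\begin{itemize}
\item[(i)] $\eta(m)=o(m^{n-1})$, or
\item[(ii)] $\nu$ is real and every facet of $C$ is regular.
\end{itemize}
Then $S=\Sb$. In particular, $S$ is finitely generated and saturated, and $A$ is a finitely generated algebra with a finite Khovanskii basis.
\end{theorem}

We keep these hypotheses throughout the section.

Under (i) all facets are regular as well. Indeed, suppose that $S\cap F$ generates a proper subgroup of $\ker h_F$, or that $S$ misses the layer $h_F=1$. Then a positive proportion of the lattice points of $F$, or all points of $\Sb$ in that layer, are holes. So the number of holes of degree at most $N$ is bounded below by a positive multiple of $N^n$, whereas (i) makes it $o(N^n)$.

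For a facet $F$ let $A_F\subset\Ser(\C)$ be the localization of $A$ at all homogeneous elements whose value lies in $F$. By regularity, the values of $A_F$ are exactly the $z\in\Lambda$ with $h_F(z)\ge0$. Its homogeneous elements with value in $\ker h_F$ are units. Choose a basis $e_1,\dots,e_n$ of $\ker h_F$, a vector $e_0$ with $h_F(e_0)=1$, and homogeneous elements $f_i\in A_F$ with leading terms $t^{e_i}$. Let $\alpha_F$ be the resulting chart. By construction
\begin{equation}\label{eq:monomials}
\alpha_F(t^z)\in\C[f_0,f_1^{\pm1},\dots,f_n^{\pm1}]\subset A_F\qquad\text{if }h_F(z)\ge0 .
\end{equation}
Let $\pi_F$ and $B$ be defined by these charts.

\begin{proposition}\label{prop:regular}
We have $A\subset B$.
\end{proposition}

For a real valuation, a series has only finitely many terms below a given exponent, and they can be removed one at a time using \eqref{eq:monomials}. For a lexicographic order the first polar term may be preceded by infinitely many terms. This is why the proof is an induction, and it is the place where we need the count in (i).

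\begin{proof}
For a nonzero homogeneous $g\in A_F$ put
\[
d_F(g)=\val(\pi_F(g))-\val(g)\in\Gamma,
\]
with $d_F(g)=\infty$ if $\pi_F(g)=0$. We have $d_F(g)\succ0$, because $h_F(\val(g))\ge0$. Multiplying out the expansions in the chart $\alpha_F$ shows that
\begin{equation}\label{eq:product}
d_F(gg')\succeq\min\{d_F(g),d_F(g')\}.
\end{equation}

The convex subgroups of $\Gamma$ form a finite chain with archimedean successive quotients. For a convex subgroup $\Phi$ consider the statement
\[
(P_\Phi)\qquad d_F(g)\notin\Phi\quad\text{for every facet $F$ and every nonzero homogeneous $g\in A$.}
\]
The statement $(P_0)$ holds, and $(P_\Gamma)$ is the proposition. So let $\Phi\subset\Phi'$ be consecutive convex subgroups and assume $(P_\Phi)$. We prove $(P_{\Phi'})$.

For a nonzero series $g$ let $\init(g)$ be the sum of its terms with exponents in the coset $\val(g)+\Phi$. This operation is multiplicative. Fix a facet $F$.

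\smallskip
\emph{Claim:} There are homogeneous $\beta_1,\dots,\beta_N\in A_F$ with the following property. For every nonzero homogeneous $a\in A$, the series $\init(a)$ is a linear combination of series $\init(\mu)$, where the $\mu$ are monomials in the $\beta_i$ with $\val(\mu)\in\val(a)+\Phi$ and $\val(\mu)\succeq\val(a)$.

\smallskip
\emph{Proof of claim:} If $\Phi=0$, take $\beta_i=\alpha_F(t^{z_i})$ for generators $z_i$ of $\Sb$. This is the only case that occurs under (ii). So assume $\Phi\ne0$ and (i).

For each facet $G$ let $\alpha'_G$ be the chart obtained from $\alpha_G$ by replacing each $f_i$ with $\init(f_i)$. It preserves the series supported in any given coset of $\Phi$, and $\init(\alpha_G(g))=\alpha_G'(\init(g))$ for all $g\neq0$. Let $B'$ be the ring defined by the charts $\alpha'_G$. Then $b\in B'$ implies $\init(b)\in B'$. For $a\in A$, statement $(P_\Phi)$ says that $\init(\alpha_G^{-1}(a))$ has no exponent with $h_G<0$. Hence $\init(a)\in B'$. These series are finitely defined and their values form $S$. By Proposition~\ref{prop:gluing}, the value semigroup of $B'$ is $\Sb$.

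Choose $b_1,\dots,b_N\in B'$ with $b_i=\init(b_i)$ whose values generate $\Sb$. By subduction in $B'$, it is enough to find $\beta_i\in A_F$ with $\init(\beta_i)=b_i$.

Let $A'_m\subset B'_m$ be the span of all $\init(a)$ with $0\ne a\in A_m$. For a coset of $\Phi$, the series $\init(a)$ supported in it form, together with zero, a vector space. The space $A'_m$ is the direct sum of these. So its set of values is $S_m$, and its codimension in $B'_m$ is $\eta(m)$. Let $l=\deg b_i$ and consider
\[
W_m=\{w\in A'_m\mid wb_i\in A'_{m+l}\}.
\]
This subspace has codimension at most $\eta(m+l)=o(m^{n-1})$ in $A'_m$, so it misses at most that many values of $S_m$. On the other hand, $S\cap F$ contains $n$ linearly independent elements. Hence $\#(S\cap F)_m$ is at least a fixed positive multiple of $m^{n-1}$ for infinitely many $m$. For a suitable $m$, therefore, $W_m$ has an element $w$ with $\val(w)\in F$. As $b_i$ is supported in one coset, also $\init(w)\in W_m$. Thus there are $c_i,a_i\in A$ with $\val(c_i)\in F$ and $\init(c_i)\,b_i=\init(a_i)$. Putting $\beta_i=a_i/c_i$ proves the claim.

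\smallskip
Choose a homogeneous $c\in A$ with $\val(c)\in F$ such that $A[1/c]$ contains all $\beta_i$ and $f_0,f_1^{\pm1},\dots,f_n^{\pm1}$. Put
\[
\G=\{\beta_1,\dots,\beta_N,1/c\},\qquad d_0=\min\{d_F(\beta)\mid\beta\in\G\}.
\]
Let $g=g_0\in A[1/c]$ be nonzero and homogeneous. By the claim we can cancel $\init(g_0)$ by subtracting a linear combination of monomials in $\G$, whose values lie in $\val(g_0)+\Phi$ and are $\succeq\val(g_0)$. Call the remainder $g_1$, and continue as long as the remainder is nonzero.

Let $M$ be a grid such that every $\beta\in\G\cup\{g\}$ is supported in $\val(\beta)+M$. By induction each $g_j$ is supported in $\val(g)+M+\Phi$. So the classes of $\val(g_j)-\val(g)$ form a strictly increasing sequence in the image of $M$ in $\Gamma/\Phi$. Let $\delta\in\Phi'$. Since $\Phi'$ is convex and $\Phi'/\Phi$ is archimedean, only finitely many elements of this image are at most the class of $\delta$. Hence for some $j$ we have $g_j=0$ or $\val(g_j)\succ\val(g)+\delta$.

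Now $g-g_j$ is a finite linear combination of monomials in $\G$ of value $\succeq\val(g)$. By \eqref{eq:product}, all exponents of its polar part are $\succeq\val(g)+d_0$. We conclude that
\begin{equation}\label{eq:alternative}
d_F(g)\succeq d_0\quad\text{or}\quad d_F(g)\succ\delta
\end{equation}
for all nonzero homogeneous $g\in A[1/c]$ and all $\delta\in\Phi'$.

Suppose that $d_0\in\Phi'$. Taking $\delta=d_0$, we see that $d_0$ is the minimum of $d_F$ on $A[1/c]$. Let $\beta\in\G$ attain it, and let $\lambda t^z$ be the leading term of $\beta$. By \eqref{eq:monomials} the element $\beta-\lambda\alpha_F(t^z)$ lies in $A[1/c]$. It has the same nonzero polar part as $\beta$, and a larger value. So its invariant $d_F$ is smaller than $d_0$, a contradiction.

Hence $d_0$ is larger than every element of $\Phi'$, and \eqref{eq:alternative} gives $d_F(g)\notin\Phi'$. As $F$ was arbitrary, $(P_{\Phi'})$ holds.
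\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:regular} and~\ref{prop:gluing}, the ring $B$ contains $A$, has value semigroup $\Sb$ and is finitely generated. We have $\dim B_m/A_m=\eta(m)=o(m^n)$. It remains to show that $B=A$.

Let $0\ne b\in B_l$. For $m\gg0$, multiplication by $b$ gives a map $A_m\to B_{m+l}/A_{m+l}$ with nonzero kernel. So $b=t^{(l,0)}\varphi$ with $\varphi\in K$. Since $B_0=\C$ and $B$ is finitely generated, there is one effective divisor $E$ such that
\[
\Div(\varphi)+l(D+E)\ge0
\]
for all such $b$. For a prime divisor $Z$ on $X$, let $w_Z(b)$ be the coefficient of $Z$ in $\Div(\varphi)+lD$. This number is additive on products. Intersecting the effective divisor above with the $(n-1)$-st power of an ample class gives a constant $\kappa$ such that $w_Z(b)\le\kappa\deg b$ for all nonzero homogeneous $b\in B$.

Suppose that $b\in B_l\setminus A_l$. Then $w_Z(b)<0$ for some $Z$. Choose an integer $N>0$ with $Nw_Z(b)+\kappa<0$. For $m\geq 1$, every nonzero element of $b^{Nm}B_m$ has $w_Z<0$ and so does not lie in $A$. It follows that
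\[
\eta\bigl((Nl+1)m\bigr)\ge\dim B_m=\vol(\Delta)\,m^n+o(m^n).
\]
This contradicts $\eta(m)=o(m^n)$.
\end{proof}

\section{The perimeter criterion}\label{sec:perimeter}

\begin{theorem}\label{thm:perimeter}
Let $L$ be an ample line bundle on a normal projective variety $X$ of dimension $n$, and let $A$ be its section ring. Assume that $\Delta$ is a rational polytope. Then
\begin{equation}\label{eq:inequality}
\Per(\Delta)\ge-K_X\cdot L^{n-1},
\end{equation}
and the following are equivalent:
\begin{itemize}
\item[(a)] equality holds in \eqref{eq:inequality};
\item[(b)] $S$ is finitely generated and saturated;
\item[(c)] $S$ is finitely generated and the toric variety $\Proj\C[S]$ is normal.
\end{itemize}
\end{theorem}

\begin{proof}
Write the inequality of a facet $E$ of $\Delta$ as $\langle u_E,x\rangle\ge-a_E$, with $u_E\in\Z^n$ primitive and $a_E\in\Q$. Let $\{\cdot\}$ denote the fractional part. The two leading terms of the Ehrhart quasi-polynomial are given by
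\[
\#(m\Delta\cap\Z^n)=\frac{\Vol(\Delta)}{n!}m^n+\frac{m^{n-1}}{(n-1)!}\sum_E\Vol(E)\Bigl(\frac12-\{ma_E\}\Bigr)+O(m^{n-2}),
\]
see \cite{BV07}. On a resolution of $X$, the higher direct images of the structure sheaf are supported in codimension at least two. So Riemann--Roch gives
\begin{equation}\label{eq:RR}
\chi(X,L^m)=\frac{L^n}{n!}m^n-\frac{K_X\cdot L^{n-1}}{2(n-1)!}m^{n-1}+O(m^{n-2}).
\end{equation}
For $m\gg0$ this is $\dim A_m$. By \eqref{eq:volume} we have $\Vol(\Delta)=L^n$, and subtraction yields
\begin{equation}\label{eq:holes}
\eta(m)=\frac{m^{n-1}}{(n-1)!}\left(\frac{\Per(\Delta)+K_X\cdot L^{n-1}}{2}-\sum_E\Vol(E)\{ma_E\}\right)+O(m^{n-2}).
\end{equation}

For sufficiently divisible $m$ the fractional parts vanish, so $\eta(m)\ge0$ implies \eqref{eq:inequality}. If (a) holds, then \eqref{eq:holes} gives $0\le\eta(m)\le O(m^{n-2})$ for all large $m$, and Theorem~\ref{thm:main} gives (b). Clearly (b) implies (c). If (c) holds, then $\C[S]$ agrees with its normalization $\C[\Sb]$ in all sufficiently large and divisible degrees. In these degrees $\eta(m)=0$, and \eqref{eq:holes} gives (a).
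\end{proof}

Condition (b) forces $\Delta$ to be a rational polytope, so this proves the first theorem of the introduction. The next two examples show the limits of any statement of this kind.

\begin{example}
Let $X$ be an elliptic curve, let $L$ have degree $3$, and let $\nu$ be the order of vanishing at a point $x$. Then $\Delta=[0,3]$, and there is exactly one hole in each degree $m\geq1$. If $L\cong\mathcal O(3x)$, the hole is $(m,3m-1)$ and $S$ is finitely generated. If $L(-3x)$ is not torsion, the hole is $(m,3m)$ and $S$ is not finitely generated, compare \cite{LM09}. So $(X,L)$ and $\Delta$ do not determine whether $S$ is finitely generated once \eqref{eq:inequality} is strict. Taking the product with $\PP^{n-1}$ shows that $o(m^{n-1})$ cannot be replaced by $O(m^{n-1})$ in Theorem~\ref{thm:main}, even if one only asks for finite generation.
\end{example}

\begin{example}
Normality of the ring is needed. Let $A\subset\C[x,y,z]$ consist, in each degree $m$, of the forms in which $y^m$ and $z^m$ have the same coefficient. This is the example of Robbiano and Sweedler \cite{RS90} with one variable added. It is finite over $\C[x,y+z,yz]$ and hence finitely generated. For a monomial valuation the body is a unimodular triangle, and the holes are the nonzero lattice points on one extremal ray of $C$. Thus $n=2$ and $\eta(m)=1$ for $m\geq 1$, but $S$ is not finitely generated.
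\end{example}

\section{Application: prime initial ideals and flag varieties}\label{sec:flag}

In practice one often knows inequalities satisfied by the values long before one knows sections that attain them. Two numerical checks then produce the sections.

\begin{corollary}\label{cor:prime}
Let $X$, $L$ and $A$ be as in Theorem~\ref{thm:perimeter}, with no assumption on $\Delta$. Let $Q$ be a rational polytope such that $\nu(f)\in mQ$ for all $0\ne f\in A_m$, and assume
\[
\Vol(Q)\le L^n,\qquad\Per(Q)\le-K_X\cdot L^{n-1}.
\]
Then every lattice point of $mQ$ is the value of a section of $L^m$. Let $g_1,\dots,g_k$ be sections whose values form the Hilbert basis of the cone over $Q$. They give a presentation $A=\C[x_1,\dots,x_k]/I$, and the initial ideal of $I$ for the weighting matrix $M_\val=(\val(g_1),\dots,\val(g_k))$ is prime, with normal quotient ring.
\end{corollary}

\begin{proof}
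We have $\Delta\subset Q$ and $\Vol(\Delta)=L^n$, hence $\Delta=Q$. By Theorem~\ref{thm:perimeter}, $S=\Sb$. So the $g_i$ form a Khovanskii basis, and they generate $A$ by subduction. For a Khovanskii basis the initial ideal is the kernel of $\C[x_1,\dots,x_k]\to\C[S]$, up to rescaling the variables \cite{KM19,Bo21}.
\end{proof}

Now let $G/P$ be a flag variety of dimension $N$, and let $L_\lambda$ be the ample line bundle of a dominant weight $\lambda$. Let $\rho$ be half the sum of the positive roots, and let $R_\lambda$ be the set of positive roots $\beta$ with $\langle\lambda,\beta^\vee\rangle>0$.

\begin{corollary}\label{cor:flag}
Let $\val$ be a full-rank valuation on $\bigoplus_mH^0(G/P,L_\lambda^m)$ whose body $\Delta$ is a rational polytope. Then
\[
\frac{\Per(\Delta)}{\Vol(\Delta)}\ \ge\ \frac2N\sum_{\beta\in R_\lambda}\frac{\langle\rho,\beta^\vee\rangle}{\langle\lambda,\beta^\vee\rangle},
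\]
with equality if and only if the value semigroup is finitely generated and saturated. The right-hand side is $2$ for $G/B$ with $\lambda=\rho$, and it is $r$ for $\Gr_k(\C^r)$ in its Pl\"ucker embedding.
\end{corollary}

\begin{proof}
By Weyl's formula, $\chi(L_\lambda^m)=\prod_{\beta\in R_\lambda}\langle m\lambda+\rho,\beta^\vee\rangle/\langle\rho,\beta^\vee\rangle$. Compare the two leading coefficients with \eqref{eq:RR} and apply Theorem~\ref{thm:perimeter}. In the two special cases the anticanonical bundle is $L_\lambda^2$ and $L_\lambda^r$, respectively.
\end{proof}

The corollary applies in particular to the valuations from birational sequences \cite{FFL17}.

\begin{example}
Let $X=(\PP^1)^n$ and $L=\mathcal O(1,\dots,1)$. Fulger and Lozovanu \cite{FL23} computed the body of the valuation given by a very general infinitesimal flag. It is unimodularly equivalent to $\conv(0,e_1,2e_2,\dots,ne_n)$. For this simplex
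\[
\frac{\Per(\Delta)}{\Vol(\Delta)}=1+\frac12+\dots+\frac1n+\frac1{\operatorname{lcm}(1,\dots,n)} .
\]
This equals $2$ exactly for $n\le3$. So the value semigroup is finitely generated and saturated if and only if $n\le3$.
\end{example}

\section{Application: section rings and Cox rings}\label{sec:cox}

A nef and big line bundle need not have a finitely generated section ring. One Newton--Okounkov body with the smallest possible perimeter rules this out.

\begin{corollary}\label{cor:bpf}
Let $L$ be a nef and big line bundle on a normal projective variety $X$ of dimension $n$. If some full-rank valuation has as its body a rational polytope with $\Per(\Delta)\le-K_X\cdot L^{n-1}$, then $L$ is semiample.
\end{corollary}

\begin{proof}
As $L$ is nef, $h^i(X,L^m)=O(m^{n-i})$ by \cite[Theorem~1.4.40]{La04}. Hence $\Vol(\Delta)=L^n$ and $\dim A_m\ge\chi(X,L^m)-O(m^{n-2})$. So \eqref{eq:holes} holds with $\le$ in place of the equality, and $\eta(m)\le O(m^{n-2})$. By Theorem~\ref{thm:main} the section ring is finitely generated. For a nef and big line bundle on a normal projective variety this implies semiampleness \cite[Theorem~2.3.15]{La04}.
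\end{proof}

Finally, let $X$ be smooth with $\Pic(X)\cong\Z^r$, and represent $\Pic(X)$ by a group of divisors. The \emph{global value semigroup} of $\nu$ consists of the pairs $(D,\nu(f))\in\Pic(X)\times\Gamma$ with $0\ne f\in H^0(X,\mathcal O(D))$. Its closed cone is the global Newton--Okounkov cone \cite{LM09}. Regular facets are defined as before.

\begin{corollary}\label{cor:cox}
Assume that $\nu$ is real, that the global cone is rational polyhedral, and that all its facets are regular. Then the global value semigroup is finitely generated and saturated. In particular the Cox ring of $X$ is finitely generated, so $X$ is a Mori dream space.
\end{corollary}

\begin{proof}
The pseudoeffective cone contains no line. So $\Pic(X)$ has a basis $D_1,\dots,D_r$ such that every effective class is a nonnegative combination of the $D_i$. The Cox ring is then the section ring of the big line bundle $\mathcal O(1)$ on $\PP\bigl(\bigoplus_i\mathcal O(D_i)\bigr)$. The function field of this bundle is $K(x_1,\dots,x_{r-1})$. Extend $\nu$ to it monomially, giving the $x_i$ real values that are linearly independent over $\Q$ modulo $\Gamma\otimes\Q$. The extension is a real valuation of full rank. Up to a unimodular change of coordinates, its value semigroup is the global value semigroup of $\nu$. Now apply Theorem~\ref{thm:main}(ii).
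\end{proof}

\end{document}
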